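\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{Sensitivity and Proximity for Exact Problems beyond Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the minimization of an M-convex function on a constant-parity jump system subject to $m$ linear equations with coefficients in $\{-\Delta,\dots,\Delta\}$. This setting contains matroids, valuated matroids, valuated even delta-matroids and degree sequences of weighted graphs. We prove sensitivity and proximity bounds for optimal solutions that depend only on $m$ and $\Delta$, and obtain a polynomial-time algorithm for fixed parameters. The main tool is a structural theorem: every such function is convex on each coset of $2\Z^n$. We also show that proximity does not imply fixed-parameter tractability here, as $\Omega((n/m)^m)$ evaluations can be necessary. Without constant parity, sensitivity itself fails.
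\end{abstract}

\section{Introduction}

An exact problem asks for a combinatorial object whose weight equals a given target. Such problems go back to Papadimitriou and Yannakakis~\cite{PY}. For bases of linear matroids there is a randomized pseudopolynomial algorithm~\cite{CGM}, while for matroids given by an oracle there is none~\cite{DKS}.

Eisenbrand, Rohwedder and W\k{e}grzycki~\cite{ERW} showed that small weights make the problem tractable in every matroid. If the weights lie in $\{-\Delta,\dots,\Delta\}^m$ and the target is attainable, then an exact basis lies within distance $(2m\Delta)^{O(m)}$ of each vertex of the linear relaxation. This parallels the proximity theorems of integer programming~\cite{CGST,EW} and yields an FPT algorithm. They left open whether proximity survives the addition of an objective function. Liu, Oki and Xu~\cite{LOX} recently proved a sharp bound with linear costs for the related problem of avoiding finitely many group labels.

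Matroids are only one of the structures on which greedy optimization works. Delta-matroids~\cite{Bouchet} and jump systems~\cite{BC} also describe non-bipartite objects, such as the vertex sets covered by matchings and the nonsingular principal submatrices of a skew-symmetric matrix. Their natural cost functions are Murota's jump M-convex functions~\cite{Murota}. This suggests two questions.
\begin{quote}
How far beyond matroids, and for which costs, does dimension-free proximity hold?

Where it holds, does it always lead to an FPT algorithm?
\end{quote}
Both the proof and the algorithm for general matroids in~\cite{ERW} intersect the matroid with a partition matroid. For even delta-matroids this intersection problem contains matroid parity, which needs exponentially many oracle calls~\cite{JK}. A different argument is therefore required.

\subsection{Our contribution}

Let $f:\Z^n\to\R\cup\{+\infty\}$ be jump M-convex with finite domain (see Section~\ref{sec:prelim}). Let $W\in\{-\Delta,\dots,\Delta\}^{m\times n}$ with $m,\Delta\ge1$, and put $T=(2\Delta+1)^m$. A target $\beta$ is \emph{attainable} if $Wx=\beta$ for some $x\in\dom f$. A point is \emph{optimal for $\beta$} if it minimizes $f$ among these $x$.

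\begin{theorem}[Sensitivity]\label{thm:sens}
Let $a$ be optimal for $\alpha$ and let $\beta$ be attainable. Then some $b$ that is optimal for $\beta$ satisfies
\[
\|a-b\|_1\le K\,\|\alpha-\beta\|_\infty ,\qquad K=2^{O(T^3)}.
\]
If $f$ is constant on its domain, one can take $K=(2m\Delta)^{O(m)}$.
\end{theorem}

Write $\hat f$ for the convex envelope of $f$. The continuous relaxation is $\min\{\hat f(x):Wx=\beta\}$.

\begin{theorem}[Proximity]\label{thm:prox}
Let $\beta$ be attainable and let $x^*$ be a vertex of the set of optimal solutions of the relaxation. Then some $b$ that is optimal for $\beta$ satisfies
\[
\|b-x^*\|_1\le R:=4m^2(\Delta K+1).
\]
\end{theorem}

Without costs, these theorems extend those of~\cite{ERW} to all constant-parity jump systems, with bounds of the same order. With costs, they contain the optimization version for matroids as a special case.

For algorithms, $f$ is integer-valued and given by an evaluation oracle, a point of its domain, and a bound $U$ on the absolute values of all coordinates and function values in the domain.

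\begin{theorem}\label{thm:alg}
For fixed $m$ and $\Delta$, one can find a point that is optimal for $\beta$, or decide that $\beta$ is not attainable, in deterministic time polynomial in $n$ and $\log U$.
\end{theorem}

In contrast to matroids, the exponent has to grow with the parameters. Thus the second question has a negative answer.

\begin{theorem}\label{thm:lower}
Let $m$ be even and let $n$ be a multiple of $m$. Every algorithm that solves the problem of Theorem~\ref{thm:alg} with probability $2/3$ needs at least $\frac23(n/m)^m-1$ evaluations, even if $\dom f\subseteq\{0,1\}^n$ and $W$ is a $0/1$ matrix.
\end{theorem}

The positive results rest on the following property. A \emph{class} is a coset of $2\Z^n$ in $\Z^n$.

\begin{theorem}[Convexity on classes]\label{thm:convex}
Let $x^1,\dots,x^r\in\dom f$ lie in one class, and suppose that the convex combination $x=\sum_i\alpha_ix^i$ lies in that class too. Then $x\in\dom f$ and $f(x)\le\sum_i\alpha_if(x^i)$.
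\end{theorem}

For degree sequences this includes Petersen's theorem that every $2k$-regular graph has a $2$-factor. The closest earlier result is due to Lassota and Ligthart~\cite{LL}. They prove such convexity under a strong base orderability assumption, which holds for the functions that come from graphs.

Three limitations remain. Our bound with costs is doubly exponential in $m$. Theorem~\ref{thm:lower} uses a nonlinear objective, so it leaves open whether the oracle problem is FPT for linear costs. Finally, in graphs our equations constrain degrees and not edges. We therefore make no progress on Exact Matching, where proximity is false~\cite{ERW}; see~\cite{Du,Goel} for recent preprints on that problem.

\subsection{Techniques}

We first merge coordinates with equal columns in $W$, which leaves at most $T$ variables. For a matroid, the merged domain is the set of all integer points of a polytope. In our setting it has holes, and the merged function can lie above its convex envelope. Theorem~\ref{thm:convex} shows that both defects disappear once all parities are fixed. We prove it by eliminating one variable at a time with a Lagrange multiplier.

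The same elimination shows that on each class the regions of linearity have short edge directions, and that minimizers on different classes are close to each other. Given two distant points, we approximate their difference by a short even vector, using simultaneous approximation as Frank and Tardos do~\cite{FT}. This vector has weight zero, and we show that the two points can exchange it without increasing their total cost. For the better bound without costs, we adapt the separation argument on unicolor exchanges from~\cite{ERW}, with Theorem~\ref{thm:convex} in place of matroid intersection.

\section{Preliminaries}\label{sec:prelim}

We write $x(S)=\sum_{i\in S}x_i$. A \emph{step} is a vector $\pm e_i$. It leads \emph{from $x$ towards $y$} if adding it to $x$ decreases the $\ell_1$-distance to $y$. All functions have a finite nonempty domain $\dom f=\{x:f(x)<\infty\}$. A function $f$ is \emph{jump M-convex} if the following holds.
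\begin{itemize}
\item[(J)] For all $x,y\in\dom f$ and each step $s$ from $x$ towards $y$, there is a step $s'$ from $x+s$ towards $y$ with
\[
f(x+s+s')+f(y-s-s')\le f(x)+f(y).
\]
\end{itemize}
A set is a \emph{constant-parity jump system} if the function that is $0$ on it and $+\infty$ elsewhere satisfies (J). This agrees with the usual definition~\cite{Murota}. Inside $\{0,1\}^n$ these sets are the \emph{even delta-matroids}.

Repeated use of (J) leads from $x$ to $y$ by double steps, so all points of $\dom f$ have coordinate sums of the same parity. Also by (J), the domain and the set of minimizers of $f$ are constant-parity jump systems. In one variable, the domain is a progression with difference $2$ and $f$ is convex along it.

\begin{fact}\label{fact}
\begin{enumerate}
\item[(i)] Jump M-convexity is preserved by translations, sign changes of coordinates, adding linear functions, direct sums, and restriction to a box that meets the domain. It is also preserved by \emph{aggregation}~\cite{KMT}: if $E_1,\dots,E_t$ partition the coordinates, then
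\[
g(z)=\min\{f(x):x(E_i)=z_i\text{ for all }i\}
\]
is jump M-convex.
\item[(ii)] A point $x\in\dom f$ minimizes $f$ if $f(x)\le f(x+s+s')$ for all steps $s,s'$~\cite{Murota}. A minimizer can be computed in polynomial time~\cite{ST}.
\item[(iii)] The support function of a jump system $J$ is bisubmodular~\cite{BC}. In particular, for each $i$ the function $S\mapsto\max_{z\in J}(z_i-z(S))$ is submodular on the sets not containing $i$.
\end{enumerate}
\end{fact}

\begin{lemma}[Slices]\label{lem:slice}
Let $g$ be jump M-convex, let $x,y\in\dom g$ and let $S$ be a set of coordinates. Suppose that $x$ minimizes $g$ among the points that agree with $x$ on $S$. Then some $z$ minimizes $g$ among the points that agree with $y$ on $S$ and satisfies
\[
\sum_{i\notin S}|z_i-x_i|\le\sum_{i\in S}|y_i-x_i|.
\]
\end{lemma}
\begin{proof}
We may assume that $y$ is a minimizer on its slice. Apply (J) repeatedly, starting from the pair $(x,y)$ and always taking the first step in $S$, until the first point agrees with $y$ on $S$. Call this point $z$. Each round moves at least one unit in $S$ and at most one outside $S$. The second point $x+y-z$ agrees with $x$ on $S$, so its value is at least $g(x)$. Hence $g(z)\le g(y)$.
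\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
Let $J$ be a constant-parity jump system on which at most $r$ coordinates are non-constant. For every $x^*\in\conv J$ there is $a\in J$ with $\|a-x^*\|_\infty\le r$.
\end{lemma}
\begin{proof}
Let $a\in J$ be closest to $x^*$ in the Euclidean norm, and put $\delta_i=|x_i^*-a_i|$. At most $r$ of these numbers are nonzero. Suppose that one exceeds $r$. Then there is $\theta\ge0$ such that $I=\{i:\delta_i>\theta+1\}$ is nonempty and $\delta_j\le\theta$ for all $j\notin I$.

The function $\ell(x)=\sum_{i\in I}\operatorname{sign}(x_i^*-a_i)x_i$ is larger at $x^*$ than at $a$. By Fact~\ref{fact}(ii), some $a+s+s'\in J$ has $\ell(s+s')>0$. So one step moves a coordinate $i\in I$ towards $x^*$. The other repeats it, moves another $j\in I$ towards $x^*$, or moves some $j\notin I$. The squared distance to $x^*$ changes by $4-4\delta_i$, by $2-2\delta_i-2\delta_j$, or by at most $2-2\delta_i+2\delta_j$, respectively. All three are negative, a contradiction.
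\end{proof}

\section{Algorithms}\label{sec:alg}

We derive Theorem~\ref{thm:alg} from Theorem~\ref{thm:prox}. Linear optimization over the integral polytope $\{(x,\eta):\hat f(x)\le\eta\le U\}$ amounts to minimizing a jump M-convex function. By Fact~\ref{fact}(ii) and the equivalence of optimization and separation~\cite{GLS}, we can add the equations $Wx=\beta$ and compute a vertex $x^*$ as in Theorem~\ref{thm:prox} in polynomial time. If the relaxation is infeasible, then $\beta$ is not attainable.

Every integer point within $\ell_1$-distance $R$ of $x^*$ is within distance $2R$ of an integer point nearest to $x^*$. We enumerate these $(2n+1)^{O(R)}$ points and return the best one of weight $\beta$ in $\dom f$, if there is one. This proves Theorem~\ref{thm:alg}.

The algorithm becomes FPT on any family of functions whose aggregations can be evaluated, with a minimizing point, in polynomial time. Aggregate the coordinates with equal columns in $W$. By Theorem~\ref{thm:prox}, only $(2R+1)^T$ aggregated vectors need to be tried.

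\section{From sensitivity to proximity}

\begin{proof}[Proof of Theorem~\ref{thm:prox}]
By linear programming duality there is $\mu\in\R^m$ such that $x^*$ minimizes $\hat f(x)-\mu\cdot Wx$ over $\R^n$. Let $J$ be the set of minimizers of $f(x)-\mu\cdot Wx$. The optimal solutions of the relaxation form the polytope $\conv J\cap\{Wx=\beta\}$. Its vertex $x^*$ therefore lies in a face of $\conv J$ of dimension at most $m$. The points of $J$ in this face form a constant-parity jump system $J'$.

Fix a point of $J'$ and consider the double steps that lead from it to points of $J'$. By Fact~\ref{fact}(ii), a linear function that vanishes on them is constant on $J'$. So at most $m$ of them span the directions of the face, and at most $2m$ coordinates are non-constant on $J'$. Lemma~\ref{lem:round} gives $a\in J'$ with $\|a-x^*\|_1\le4m^2$. Since $a\in J$, it is optimal for $Wa$, and $\|Wa-\beta\|_\infty\le4m^2\Delta$. Now apply Theorem~\ref{thm:sens}.
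\end{proof}

\section{Sensitivity}

Throughout this section, $g$ is a jump M-convex function on $\Z^t$.

\subsection{Convexity on classes}

For $z\in\Z^t$ write $z=(z_1,z')$. For $\varepsilon\in\{0,1\}$ define
\[
g^\varepsilon(z')=\min\{g(z_1,z'):z_1\equiv\varepsilon \pmod 2\}.
\]

\begin{lemma}[Elimination]\label{lem:elim}
If $g^\varepsilon$ is finite somewhere, then it is jump M-convex. If $z'\in\dom g^\varepsilon$, then every point $(z_1,z')\in\dom g$ has $z_1\equiv\varepsilon$.
\end{lemma}
\begin{proof}
Take the direct sum of $g$ with the zero function on $\{u\in[-M,M]:u\equiv\varepsilon\}$, for large $M$. Aggregate $u$ with $z_1$ and fix their sum to $0$. The result is $g^\varepsilon$, so Fact~\ref{fact}(i) applies. The second claim follows from constant parity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
We use induction on the number of variables. With no variables there is nothing to prove. Let $\varepsilon$ be the parity of $x_1$, and put $\gamma=\sum_i\alpha_if(x^i)$ and $\varphi(u)=f(u,x')$. For $\lambda\in\R$, apply the induction hypothesis to $(f-\lambda z_1)^\varepsilon$. This shows that $\dom\varphi$ is nonempty, that it consists of integers of parity $\varepsilon$, and that
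\[
\min_u\bigl(\varphi(u)-\lambda(u-x_1)\bigr)\le\gamma\qquad\text{for all }\lambda\in\R.
\]
The set $\dom\varphi$ is a progression with difference $2$. If it missed $x_1$, it would lie entirely on one side of $x_1$, and the left-hand side would be unbounded from above as $\lambda$ varies. So $x_1\in\dom\varphi$. Since $\varphi$ is convex along its domain, for some $\lambda$ the minimum is attained at $u=x_1$. Thus $f(x)=\varphi(x_1)\le\gamma$.
\end{proof}

\begin{lemma}\label{lem:classes}
Let $x\ne y$ be points of $\dom g$, each minimizing $g$ on its own class. Then some $z\ne x$ minimizes $g$ on the class of $y$ and satisfies $\|z-x\|_1\le4^t$.
\end{lemma}
\begin{proof}
Suppose first that $x$ and $y$ differ in parity in at most two coordinates. We prove the bound $2^t$ by induction on $t$.

Assume that they have the same parity $\varepsilon$ in some coordinate, say the first. If $x'=y'$, then (J) holds with $s'=s$, and $z=x+2s$ works. Otherwise $x'$ and $y'$ minimize $g^\varepsilon$ on their classes, and induction gives a point $z'\neq x'$ within distance $2^{t-1}$ of $x'$. By Lemma~\ref{lem:elim}, $x_1$ minimizes $g(\cdot,x')$. Lemma~\ref{lem:slice} with $S=\{2,\dots,t\}$ then lifts $z'$ to a point $z$ with $g(z)=g^\varepsilon(z')$ and $\|z-x\|_1\le2^t$. This point lies in the class of $y$, again by Lemma~\ref{lem:elim}.

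If the parities agree in no coordinate, then $t=2$. Choose $y$ closest to $x$ among the minimizers on its class, and apply (J). If $s'=s$, then $g(x+2s)\ge g(x)$, so $y-2s$ is a closer minimizer. Hence $s$ and $s'$ move different coordinates. Now $y-s-s'$ lies in the class of $x$, and so $z=x+s+s'$ minimizes $g$ on the class of $y$.

In general, double steps lead from $x$ to $y$ inside $\dom g$. So the two classes are joined by a sequence of at most $2^t$ distinct classes that meet $\dom g$, with consecutive ones differing in two coordinates. Apply the first part along this sequence.
\end{proof}

\subsection{Arbitrary costs}

Put $Q=4^{t^2}$. The next lemma shows that $g$ does not increase along an even vector that points towards a minimizer in a sufficiently strong sense.

\begin{lemma}\label{lem:descent}
Let $x,y\in\dom g$ lie in a class $\Lambda$ on which $y$ minimizes $g$. Let $v\in2\Z^t\setminus\{0\}$ satisfy
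\[
\frac{h\cdot(y-x)}{h\cdot v}\ge1\qquad\text{for all }h\in\Z^t\text{ with }\|h\|_1\le Q\text{ and }h\cdot v\ne0.
\]
Then $g(x+v)\le g(x)$.
\end{lemma}
\begin{proof}
Let $G$ be the convex envelope of the restriction of $g$ to $\Lambda$. Theorem~\ref{thm:convex} says that $G=g$ on $\Lambda$. A \emph{cell} is the convex hull of the minimizers of $g(z)-\lambda\cdot z$ on $\Lambda$, for some $\lambda$. The cells form a polyhedral subdivision of $\dom G$, and $G$ is affine on each of them.

Each edge of a cell is a cell. By Lemma~\ref{lem:classes}, applied to the corresponding function $g-\lambda\cdot z$, it is parallel to an integer vector of $\ell_1$-norm at most $4^t$. So the direction space of every cell has a basis of such vectors. Suppose that $v$ is not in this space. Add unit vectors to the basis so that it spans a hyperplane not containing $v$. The cofactors of this basis form an integer vector $h$ orthogonal to the cell, with $h\cdot v\ne0$ and $\|h\|_1\le t\,4^{t(t-1)}\le Q$.

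For $\tau\in[0,1]$, let $\sigma(\tau)$ be the largest minimizer of
\[
\sigma\mapsto G\bigl(x+\tau(y-x)+\sigma v\bigr).
\]
The minimum value is piecewise affine in $\tau$. Over each closed interval where it is affine, the minimizing pairs $(\tau,\sigma)$ form a convex polygon, possibly degenerate, whose upper boundary is $\sigma(\tau)$. Hence $\sigma(\tau)$ is continuous and piecewise affine.

After removing finitely many values of $\tau$, we are left with open intervals on each of which $z(\tau)=x+\tau(y-x)+\sigma(\tau)v$ moves affinely in the relative interior of one cell. The vector $v$ is not a direction of this cell. Otherwise $G$ would be affine along $v$ on both sides of $z(\tau)$, and $\sigma(\tau)$ would not be the largest minimizer. Take $h$ as above. Then
\[
h\cdot(y-x)+\dot\sigma(\tau)\,h\cdot v=0,
\]
so $\dot\sigma(\tau)\le-1$. Since $y$ minimizes $G$, we have $\sigma(1)\ge0$, and therefore $\sigma(0)\ge1$. By convexity $G(x+v)\le G(x)$. Both points lie in $\Lambda$, where $G=g$.
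\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sens}, general bound]
If $\alpha=\beta$, take $b=a$. Otherwise let $b$ be closest to $a$ among the points optimal for $\beta$. After a translation and sign changes we have $b=0$ and $a\ge0$. The columns of $W$ still lie in $\{-\Delta,\dots,\Delta\}^m$.

Restrict $f$ to the box $[0,a]$ and aggregate the coordinates with equal columns. We obtain a jump M-convex function $g$ in $t\le T$ variables. Let $V$ be the matrix of the distinct columns and let $y$ be the image of $a$. Then $\|y\|_1=\|a-b\|_1$ and $Vy=\alpha-\beta$. The choice of $b$ and the optimality of $a$ give
\begin{equation}\label{eq:opt}
g(v)>g(0)\quad\text{and}\quad g(y-v)\ge g(y)\qquad\text{whenever }v\in\Z^t\setminus\{0\},\ Vv=0.
\end{equation}

Put $D=\|y\|_\infty$ and $N=2\Delta Q$. It suffices to show that $D<16N^tQ^2\|Vy\|_\infty$. Suppose otherwise. By Dirichlet's theorem there are an integer $1\le q\le N^t$ and $p\in\Z^t$ with $\|qy/D-p\|_\infty\le1/N$. As $\|qy/D\|_\infty\ge1$, we have $p\ne0$. For every integer vector $h$ with $\|h\|_1\le\Delta Q$, the numbers $h\cdot p$ and $(q/D)\,h\cdot y$ differ by at most $1/2$. Hence
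\begin{equation}\label{eq:dirichlet}
h\cdot p\ne0\quad\Longrightarrow\quad\frac{h\cdot y}{h\cdot p}\ge\frac D{2q}\ge8Q^2\|Vy\|_\infty .
\end{equation}
A row $h$ of $V$ has norm at most $t\Delta\le\Delta Q$ and cannot satisfy the conclusion of~\eqref{eq:dirichlet}. Thus $v=2p$ satisfies $Vv=0$.

Let $\lambda$ be a subgradient of the convex envelope of $g$ at $y/2$, and put $g_\lambda(z)=g(z)-\lambda\cdot z$. Then $y/2$ is a convex combination of minimizers of $g_\lambda$. By Lemma~\ref{lem:round}, one of them is within $\ell_\infty$-distance $t$ of $y/2$. By Lemma~\ref{lem:classes}, there are minimizers $z^0$ and $z^1$ of $g_\lambda$ on the classes of $0$ and of $y$, both within $\ell_\infty$-distance $t+4^t\le2Q$ of $y/2$.

Let $h\in\Z^t$ with $\|h\|_1\le Q$ and $h\cdot v\ne0$. Since $|h\cdot v|\ge2$, it follows from~\eqref{eq:dirichlet} that
\[
\frac{h\cdot z^0}{h\cdot v}\ge2Q^2-Q^2\ge1
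\qquad\text{and}\qquad
\frac{h\cdot(z^1-y)}{h\cdot(-v)}\ge2Q^2-Q^2\ge1 .
\]
Lemma~\ref{lem:descent} gives $g_\lambda(v)\le g_\lambda(0)$ and $g_\lambda(y-v)\le g_\lambda(y)$. Adding these, we get $g(v)+g(y-v)\le g(0)+g(y)$, which contradicts~\eqref{eq:opt}.
\end{proof}

\subsection{No costs}

\begin{lemma}\label{lem:plane}
Let $J\subseteq\Z^2$ be a constant-parity jump system. If $x,y\in J$ and $y-x\ge(2,2)$, then $x+(2,2)\in J$.
\end{lemma}
\begin{proof}
Let $x=0$ and suppose that $(2,2)\notin J$. If $(1,1)\in J$, then (J) from $(1,1)$ towards $y$ gives both $(3,1)$ and $(1,3)$. The step $-e_1$ from $(1,3)$ towards $0$ then gives $(0,2)$. If $(1,1)\notin J$, then (J) from $0$ towards $y$ gives $(2,0)$ and $(0,2)$. The step $e_2$ from $(2,0)$ towards $y$ then gives $(3,1)$. In both cases, the step $e_2$ from $(3,1)$ towards $(0,2)$ gives $(2,2)\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sens}, constant $f$]
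Define $g$, $V$ and $y$ as before, and put $J=\dom g\subseteq[0,y]$. By~\eqref{eq:opt}, no nonzero $z\in J$ has $Vz=0$. Let $H=(2m\Delta)^m$ and $L=(m+1)H$. Call a vector $v=e_i+e_j$ \emph{long} if $2Lv\in J$, where $i=j$ is allowed.

Suppose that $0$ lies in the convex hull of the vectors $Vv$ with $v$ long. Carath\'eodory's theorem and Cramer's rule give integers $\lambda_v\ge0$ with $1\le\sum_v\lambda_v\le L$ and $\sum_v\lambda_vVv=0$. The even vector $z=2\sum_v\lambda_vv\ne0$ is a convex combination of $0$ and the even points $2Lv$. By Theorem~\ref{thm:convex} it lies in $J$, a contradiction. So the system $d\cdot Vv\le-1$, with $v$ ranging over the long vectors, is feasible. Scaling a basic solution gives an integer solution $d$ with $\|d\|_\infty\le H$. Put $\omega_i=d\cdot Ve_i$, so that $|\omega_i|\le\Omega:=m\Delta H$.

For a set $S$ of coordinates with $i\notin S$, let
\[
r_i(S)=\max\{z_i:z\in J,\ \supp z\subseteq S\cup\{i\}\}
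=\max_{z\in J}\Bigl(z_i-\sum_{j\notin S\cup\{i\}}z_j\Bigr).
\]
The equality follows from Lemma~\ref{lem:slice}, applied to the points $z$ and $0$. The function $r_i$ is nonnegative, and it is submodular by Fact~\ref{fact}(iii). So it is subadditive.

If $2e_i$ is not long, then $r_i(\emptyset)<4L$. If $e_i+e_j$ is not long either, where $j\ne i$, then $r_i(\{j\})<6L$. Indeed, a point of $J$ supported on $\{i,j\}$ with $z_i\ge6L$ has $z_j\ge z_i-r_i(\emptyset)>2L$, and $L$ applications of Lemma~\ref{lem:plane} would make $e_i+e_j$ long.

Fix $\theta\in\{0,\dots,\Omega\}$ and let $I_\theta=\{i:\omega_i\ge\theta\}$ and $S_\theta=\{j:\omega_j\le-\theta-1\}$. For $i\in I_\theta$ and $j\notin S_\theta$, neither $2e_i$ nor $e_i+e_j$ is long. Hence every $z\in J$ that vanishes on $S_\theta$ has $z(I_\theta)\le6Lt^2$. Lemma~\ref{lem:slice}, applied to $y$ and $0$, now gives
\[
y(I_\theta)-y(S_\theta)\le6Lt^2 .
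\]
Add these inequalities with coefficient $1$ for $\theta=0$ and coefficient $2$ for $\theta\ge1$. The total coefficient of $y_i$ is $2\omega_i+1$, so
\[
\|y\|_1+2d\cdot Vy\le6Lt^2(2\Omega+1).
\]
Since $|d\cdot Vy|\le mH\|Vy\|_\infty$ and $Vy\neq0$, we obtain $\|y\|_1\le(2m\Delta)^{O(m)}\|Vy\|_\infty$.
\end{proof}

\section{Applications}

\begin{corollary}
Let $G$ be a graph with integer edge costs and vertex weights in $\{-\Delta,\dots,\Delta\}^m$. A cheapest matching whose covered vertices have total weight $\beta$ can be found in deterministic FPT time in $m$ and $\Delta$.
\end{corollary}
\begin{proof}
The minimum cost of a perfect matching of $G[X]$ is a jump M-convex function of $X$~\cite{Murota}. To cover exactly $z_i$ vertices of a part $E_i$, add $|E_i|-z_i$ new vertices joined to all of $E_i$ at cost zero. Aggregations are thus evaluated by minimum-cost perfect matching, and Section~\ref{sec:alg} applies.
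\end{proof}

In this example one could also prove sensitivity directly, because alternating paths can be exchanged independently. The next two do not come with such a decomposition.

\begin{corollary}
For fixed $m$ and $\Delta$, the following problems can be solved in deterministic polynomial time.
\begin{enumerate}
\item[(i)] Given a connected digraph with all in- and out-degrees two, and a cost and a weight vector for each of the two transitions at every vertex, find a cheapest Euler tour of weight $\beta$.
\item[(ii)] Given a skew-symmetric matrix $A$ over $\mathbb Q[u]$ and a weight vector for every index, find an index set $X$ of weight $\beta$ that maximizes $\deg\det A[X]$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), the sets of vertices at which an Euler tour differs from a fixed one form an even delta-matroid~\cite{BouchetCircle}, and costs and weights are affine in these sets. In (ii), the function $-\deg\det A[X]$ satisfies (J)~\cite{DW,Murota}. Apply Theorem~\ref{thm:alg}.
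\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=n/m$. The ground set consists of $m$ blocks, each a copy of $[N]=\{1,\dots,N\}$. Write $X_j$ for the part of a set $X$ in block $j$. Call $X$ \emph{full} if every $|X_j|$ is odd. Fix $B\in[N]^m$. On the sets of even size define
\[
\varphi(X)=\sum_{j:\,|X_j|\text{ odd}}(N+\min X_j),\qquad
\delta(X)=\begin{cases}1&\text{if $X$ is full and }(\min X_j)_j\ne B,\\0&\text{otherwise.}\end{cases}
\]
We show below that $\varphi+\delta$ satisfies (J). Then so does
\[
f(X)=\varphi(X)+\delta(X)-\sum_j\sum_{k\in X_j}k.
\]
Under the $m$ equations $|X_j|=1$ we have $f=mN+\delta$, so $B$ is the unique optimum. An evaluation of $f$ reveals at most whether one particular tuple equals $B$. If $B$ is uniformly random, an algorithm with $q$ evaluations therefore succeeds with probability at most $(q+1)/N^m$, as required.

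It remains to verify (J). Let $X,Y$ have even size and let $a\in X\triangle Y$. To \emph{switch} an element of $X\triangle Y$ is to move it to the other set. We need a second element $b\in X\triangle Y$ such that switching $a$ and $b$ does not increase the total of $\varphi+\delta$ over the two sets.

Put $D_j=X_j\triangle Y_j$. Call block $j$ \emph{odd} or \emph{even} if $|X_j|$ and $|Y_j|$ both have this parity, and \emph{mixed} otherwise. The number of mixed blocks is even, and $|D_j|$ is odd exactly for these. One switch in an odd block lowers the total of $\varphi$ by more than $2N$ and leaves both parts even. One switch in a mixed block changes that total by less than $N$. Therefore:
\begin{itemize}
\item[$(*)$] Any $b$ works if $a$ and $b$ lie in different blocks, one of them odd and the other odd or mixed.
\end{itemize}
Let $j$ be the block of $a$.

\emph{Block $j$ is even.} Take any other $b\in D_j$. No value changes.

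\emph{Block $j$ is odd.} By $(*)$ we may assume that there is no mixed block and that $X$ and $Y$ agree on all other odd blocks. Let $p=\min X_j$ and $p'=\min Y_j$. Choose $b\in D_j\setminus\{a\}$ so that one new part contains $p$ and the other contains $p'$. If $p$ or $p'$ lies in both parts, any $b$ does this. Otherwise $p$ and $p'$ are distinct elements of $D_j$, and we switch both or neither, which is possible because $|D_j|$ is even.

The smaller of the two minima is unchanged, and the larger does not increase. If there is an even block, $\delta$ vanishes on all four sets. If not, $X$ and $Y$ agree outside block $j$. Then the total of $\delta$ rises by at most one, and only if the larger minimum drops. In that case the total of $\varphi$ drops by at least one.

\emph{Block $j$ is mixed.} By symmetry let $|X_j|$ be odd, and put $p=\min X_j$. Suppose that $a\ne p$ and $|D_j|\ge3$. Take $b\in D_j\setminus\{a,p\}$. The value of $Y$ is unchanged. The value of $X$ does not increase, since $\delta(X)$ can change only if $\min X_j$ drops.

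Otherwise $a=p$ or $D_j=\{a\}$. After $a$ is switched, the part of $Y$ is odd and contains $p$. By $(*)$ we may assume that $X$ and $Y$ agree on all odd blocks. Choose another mixed block $i$, with $|Y_i|$ odd if possible, and let $p'$ be the minimum of its odd part. Take $b=p'$ if $p'\in D_i$, and any $b\in D_i$ otherwise. The new odd part of block $i$ contains $p'$, so the total of $\varphi$ does not increase.

The new $X$ is not full. Suppose that the new $Y$ is full. Then $Y$ was even exactly on blocks $i$ and $j$. By the choice of $i$, all other blocks are odd. So $X$ was full and agrees with $Y$ outside $i$ and $j$. Either the new $Y$ has the same minima as the old $X$, and the total of $\delta$ is unchanged, or the total of $\varphi$ has dropped by at least one.
\end{proof}

Finally, constant parity cannot be dropped. Recall that a family $\mathcal F$ is a \emph{delta-matroid} if for all $X,Y\in\mathcal F$ and $a\in X\triangle Y$ there is $b\in X\triangle Y$, possibly equal to $a$, with $X\triangle\{a,b\}\in\mathcal F$.

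\begin{theorem}
For general delta-matroids with the single equation $|X|=\beta$, changing the target by one can force a change of $n-1$ elements. Finding a solution can require $\Omega\bigl(\binom n{n/2}\bigr)$ membership queries.
\end{theorem}
\begin{proof}
Let $n$ be even, let $|B|=n/2$, and put $\mathcal F=\{X:|X|\ne n/2\}\cup\{B\}$. If $X\triangle\{a\}\notin\mathcal F$, then this set has size $n/2$ and differs from $Y$, so any further element $b$ of $X\triangle Y$ works. Hence $\mathcal F$ is a delta-matroid. A set of size $n/2-1$ disjoint from $B$ has distance $n-1$ from the only solution for $\beta=n/2$. A membership query reveals at most whether the queried set is $B$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bouchet} A. Bouchet. Greedy algorithm and symmetric matroids. \emph{Math. Program.} 38, 1987.
\bibitem{BouchetCircle} A. Bouchet. Unimodularity and circle graphs. \emph{Discrete Math.} 66, 1987.
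\bibitem{BC} A. Bouchet and W. H. Cunningham. Delta-matroids, jump systems, and bisubmodular polyhedra. \emph{SIAM J. Discrete Math.} 8, 1995.
\bibitem{CGM} P. M. Camerini, G. Galbiati and F. Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. \emph{J. Algorithms} 13, 1992.
\bibitem{CGST} W. Cook, A. M. H. Gerards, A. Schrijver and \'E. Tardos. Sensitivity theorems in integer linear programming. \emph{Math. Program.} 34, 1986.
\bibitem{DKS} I. Doron-Arad, A. Kulik and H. Shachnai. Lower bounds for matroid optimization problems with a linear constraint. ICALP 2024. arXiv:2307.07773.
\bibitem{DW} A. W. M. Dress and W. Wenzel. A greedy-algorithm characterization of valuated $\Delta$-matroids. \emph{Appl. Math. Lett.} 4, 1991.
\bibitem{Du} Y. Du. Bipartite exact matching in P. arXiv:2604.01571.
\bibitem{ERW} F. Eisenbrand, L. Rohwedder and K. W\k{e}grzycki. Sensitivity, proximity and FPT algorithms for exact matroid problems. FOCS 2024. arXiv:2404.03747.
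\bibitem{EW} F. Eisenbrand and R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans. Algorithms} 16, 2020.
\bibitem{FT} A. Frank and \'E. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica} 7, 1987.
\bibitem{Goel} D. Goel. Deterministic exact matching in subexponential time. arXiv:2612.04427.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{JK} P. M. Jensen and B. Korte. Complexity of matroid property algorithms. \emph{SIAM J. Comput.} 11, 1982.
\bibitem{KMT} Y. Kobayashi, K. Murota and K. Tanaka. Operations on M-convex functions on jump systems. \emph{SIAM J. Discrete Math.} 21, 2007.
\bibitem{LL} A. Lassota and K. Ligthart. Parameterized algorithms for matching integer programs with additional rows and columns. ICALP 2025.
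\bibitem{LOX} S. Liu, T. Oki and C. Xu. Proximity theorem and FPT algorithm for minimum group-labeled matroid bases. arXiv:2610.32798.
\bibitem{Murota} K. Murota. M-convex functions on jump systems: a general framework for minsquare graph factor problem. \emph{SIAM J. Discrete Math.} 20, 2006.
\bibitem{PY} C. H. Papadimitriou and M. Yannakakis. The complexity of restricted spanning tree problems. \emph{J. ACM} 29, 1982.
\bibitem{ST} A. Shioura and K. Tanaka. Polynomial-time algorithms for linear and convex optimization on jump systems. \emph{SIAM J. Discrete Math.} 21, 2007.
\end{thebibliography}

\end{document}
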